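# A coordinatewise proof of rate exact Bayesian adaptation with block priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Zhou (2016) showed that a block prior yields posterior contraction at the exact minimax rate over Sobolev balls of unknown smoothness, in a general class of models. We give a short, self-contained proof that covers all of their priors and their general framework. Euclidean balls are replaced by cubes with side of order $n^{-1/2}$. The prior mass and the error of the global test then reduce to products of one-dimensional terms. No Gaussian process theory, metric entropy or lower bound on the posterior denominator is needed.

## 1. Introduction

Many adaptive Bayesian procedures are known to attain the minimax rate only up to a logarithmic factor. Gao and Zhou (2016) constructed a prior that loses no such factor. How much machinery does their theorem require? We show that a bound on the univariate normal density, the inequality $J!\ge (J/e)^J$ and the convergence of a Gaussian sum over the integers do nearly all of the work.

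To be specific, identify a function $f$ with its sequence $\theta$ of Fourier coefficients, and let
$$
E_\alpha(Q)=\Big\{\theta:\sum_{j\ge1}j^{2\alpha}\theta_j^2\le Q^2\Big\}.
$$
The theorem provides a prior $\Pi$, depending on neither $\alpha$ nor $n$, such that
$$
P_{f_0}^{(n)}\Pi\big(\|f-f_0\|>Mn^{-\alpha/(2\alpha+1)}\,\big|\,X^n\big)\longrightarrow0
$$
for $f_0\in E_\alpha(Q)$ and a fixed constant $M$.

Results on exact adaptation follow two routes. One works with the explicit posterior or the independence structure of the Gaussian sequence model, as in the $\ell^2$ result of Hoffmann, Rousseau and Schmidt-Hieber (2015). The other uses the prior mass and testing method of Schwartz (1965), Le Cam (1973), Barron, Schervish and Wasserman (1999) and Ghosal, Ghosh and van der Vaart (2000), which applies to many models at once. Gao and Zhou take the second route, and theirs is the work closest to ours. Their proof compares the prior with an oracle Gaussian process, bounds the small ball probability of that process, and builds a test from metric entropy. Xie, Jin and Xu (2017) later treated regression with the unmodified block prior. They use a Sobolev ball as the sieve, sum entropy bounds over shells, and rely on the techniques of Gao and Zhou for the prior estimates.

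Our proof splits the coefficients at an index of order $n^{1/(2\alpha+1)}$. Above this index, a single union bound puts the tail of a prior draw in the unit Sobolev ball. This one fact serves both the prior mass bound and the sieve bound. Below the index we work coordinate by coordinate. One cube around the truth carries enough prior mass, and one grid of cubes supplies the test at all distances from the truth.

Several ingredients are borrowed. The two events that we impose on the random scales are, in substance, those of Gao and Zhou. Stirling's bound appears in small ball estimates for Gaussian series priors in Shen and Wasserman (2001) and Belitser and Ghosal (2003). Coordinatewise neighborhoods are a common tool for series priors; see, for example, Agapiou and Castillo (2024). Taking a supremum of local tests goes back to Le Cam (1973), and lattices are used for this purpose by Birgé (2006). Our last step is a quantitative form of the remote contiguity argument of Kleijn (2021). The contribution here is the reduction of the whole theorem to these elementary steps. No result from these papers is used in the proofs.

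Section 2 states the two main theorems. Section 3 applies them to constraint sets and to the white noise model. Section 4 compares the two proofs and corrects a numerical constant in the original sieve bound. The main proofs are in Section 5.

### 1.1. Notations

We write $\|\theta\|_s^2=\sum_j j^{2s}\theta_j^2$ and $\|\cdot\|=\|\cdot\|_0$. Set
$$
\varepsilon_n=n^{-\alpha/(2\alpha+1)},\qquad m=n\varepsilon_n^2=n^{1/(2\alpha+1)},\qquad \rho=(Q+2)^{1/\alpha},
$$
so that $\varepsilon_n=m^{-\alpha}$. We abbreviate $P_f^{(n)}$ to $P_f$ and $P_{f_0}^{(n)}$ to $P_0$. Their jointly measurable densities are $p_f$ and $p_0$, and $Ph$ is the expectation of $h$ under $P$. The mean and variance of $\log(p_{f_1}/p_{f_2})$ under $P_{f_1}$ are denoted by $\mathrm{KL}(f_1,f_2)$ and $V(f_1,f_2)$.

## 2. Main results

### 2.1. Background

The prior mass and testing method has three inputs: enough prior mass near $f_0$, a sieve whose complement has much smaller prior mass, and a test of $f_0$ against the distant part of the sieve. Theorem 2.1 supplies the first two. Theorem 2.2 adds the third and concludes.

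### 2.2. The block prior $\bar\Pi$

For $k\ge0$, let $l_k=\lfloor e^k\rfloor$ and $B_k=\{l_k,\dots,l_{k+1}-1\}$. Under the block prior $\bar\Pi$,
$$
\theta_j=\sqrt{A_k}\,Z_j\qquad(j\in B_k),
$$
where $A_k$ has density $g_k$ on $(0,\infty)$, $Z_j$ is standard normal, and all these variables are independent. We assume that there are $c_1,c_3>0$ such that, for every $k$,
$$
g_k(t)\ge\exp(-c_1e^k)\quad\text{for } t\in[e^{-k^2},e^{-k}], \tag{1}
$$
$$
\mathbb P(A_k>e^{-k^2})\le\exp(-c_3e^k). \tag{2}
$$
The class $\mathcal G$ of Gao and Zhou also requires $\mathbb EA_k\le4\exp(-c_2k^2)$ for some $c_2>0$. We do not need this condition.

For $\theta_0\in E_\alpha(Q)$ and real $N\ge1$, define
$$
\mathcal F_n(N)=\Big\{\theta:\sum_{j>N}(\theta_j-\theta_{0j})^2\le\varepsilon_n^2\Big\},
$$
$$
W_n=\big\{\theta:\|\theta-\theta_0\|_s\le(\rho m)^s\varepsilon_n\ \text{ for all } 0\le s\le\alpha\big\}.
$$

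**Theorem 2.1.** *Assume (1) and (2), and let $\alpha,Q>0$. There is $C>0$ such that, for all large $n$ and all $\theta_0\in E_\alpha(Q)$,*
$$
\bar\Pi(\|\theta-\theta_0\|\le\varepsilon_n)\ \ge\ \bar\Pi(W_n)\ \ge\ e^{-Cm}, \tag{3}
$$
$$
\bar\Pi\big(\mathcal F_n(N)^c\big)\le2\exp(-c_3N/e)\qquad\text{for every }N\ge\rho m. \tag{4}
$$
*In particular, if $N=(n/\beta)^{1/(2\alpha+1)}$ with $0<\beta\le\big(c_3/(e(C+4))\big)^{2\alpha+1}$, then*
$$
\bar\Pi\big(\mathcal F_n(N)^c\big)\le2e^{-(C+4)m}. \tag{5}
$$

**Remark 2.1.** This is Theorem 2.1 of Gao and Zhou, with a smaller set in (3). Their range for $\beta$ has the factor $2$ in place of $e$, together with a restriction involving $Q$. Since (2) remains true when $c_3$ is lowered to $2c_3/e$, their statement follows word for word with that value of the constant. Section 4.2 shows that this adjustment is necessary.

### 2.3. Posterior contraction for the modified block prior $\Pi$

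Let $D\subset\ell^2$ be measurable with $\bar\Pi(D)>0$, and let $\Pi=\bar\Pi(\cdot\mid D)$. The conditions on the model are those of Gao and Zhou. First, for a distance $d$, a constant $b\ge1$ and all $f_1,f_2\in D$,
$$
\begin{gathered}
\max\{\mathrm{KL}(f_1,f_2),V(f_1,f_2)\}\le bn\|f_1-f_2\|^2,\\
b^{-1}d(f_1,f_2)\le\|f_1-f_2\|\le b\,d(f_1,f_2).
\end{gathered}\tag{6}
$$
Second, there are $L>0$ and $\xi\in(0,1/2)$ with the following property. Every $f_1\in\operatorname{supp}\Pi$ with $r=d(f_0,f_1)>\varepsilon_n$ admits a test $\phi$ such that
$$
P_0\phi\le e^{-Lnr^2},\qquad
\sup_{f\in\operatorname{supp}\Pi:\ d(f,f_1)\le\xi r}P_f(1-\phi)\le e^{-Lnr^2}. \tag{7}
$$

**Theorem 2.2.** *Let $\alpha,Q>0$ and $f_0\in E_\alpha(Q)\cap D$. Assume (1), (2), (6) and (7). Suppose that $\Pi$ inherits the prior mass bound, that is, for some $C>0$ and all large $n$,*
$$
\Pi(\|f-f_0\|\le\varepsilon_n)\ge e^{-Cm}. \tag{8}
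$$
*Then there is $M$, depending only on $\alpha,Q,c_3,b,C,L,\xi$, such that for all large $n$,*
$$
P_0\Pi\big(d(f,f_0)>M\varepsilon_n\,\big|\,X^n\big)\le\frac bm+\Big(2+\frac2{\bar\Pi(D)}\Big)e^{-m}\longrightarrow0 .
$$
*The conclusion is uniform over any set of $f_0$ on which the assumptions hold uniformly.*

**Remark 2.2.** Apply this to each $\alpha>\alpha^*$ and $Q<Q^*$ in a given range of adaptation. The result is Theorem 2.2 of Gao and Zhou, without the assumption that $\Pi$ inherits the sieve bound. If $D=\ell^2$, then (8) is just (3).

## 3. Applications

### 3.1. Constraint sets

Gao and Zhou use constraints of the form $D_p=\{\theta:\sum_jj^p|\theta_j|<B\}$. They take $p=0$ for density estimation and regression, and $p=1$ for spectral density estimation. Because (3) controls stronger norms, these sets need no further probability estimate.

**Corollary 3.1.** *Assume (1) and (2). Let $\alpha>p+1/2$ and put $\gamma_s=(\sum_jj^{2p-2s})^{1/2}$. If $\gamma_\alpha Q<B$, then $E_\alpha(Q)\subset D_p$, $\bar\Pi(D_p)>0$, and $\Pi=\bar\Pi(\cdot\mid D_p)$ satisfies (8) uniformly over $E_\alpha(Q)$.*

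*Proof.* Fix $s\in(p+1/2,\alpha)$. By the Cauchy–Schwarz inequality, $\sum_jj^p|\theta_{0j}|\le\gamma_\alpha Q<B$, and every $\theta\in W_n$ satisfies
$$
\sum_jj^p|\theta_j|\le\gamma_\alpha Q+\gamma_s\rho^sm^{s-\alpha}.
$$
For large $n$ the right side is below $B$. Then $W_n\subset D_p$, so $\Pi(W_n)\ge\bar\Pi(W_n)\ge e^{-Cm}$. ∎

For those three models it remains only to check the hypotheses (6) and (7) on the likelihood. We do not revisit these model-specific checks, which are separate from the general theorem.

### 3.2. White noise and Gaussian sequence

In both models the data amount to independent observations $X_j\sim\mathcal N(\theta_j,1/n)$. Take $D=\ell^2$ and $d(f_1,f_2)=\|f_1-f_2\|$. Then (6) holds with $b=1$, because $2\,\mathrm{KL}=V=n\|f_1-f_2\|^2$.

For (7), let $u=(f_1-f_0)/r$ and reject when $\sum_ju_j(X_j-\theta_{0j})>r/2$. This statistic is normal with variance $1/n$. Its mean is $0$ under $f_0$ and at least $3r/4$ when $\|f-f_1\|\le r/4$. Hence (7) holds with $\xi=1/4$ and $L=1/32$, and Theorems 2.1 and 2.2 give the following.

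**Corollary 3.2.** *Assume (1) and (2). In these two models, for all $\alpha,Q>0$ there is $M$ such that*
$$
\sup_{f_0\in E_\alpha(Q)}P_0\bar\Pi\big(\|f-f_0\|>M\varepsilon_n\,\big|\,X^n\big)\to0.
$$

## 4. Discussion

### 4.1. Comparison of the proofs

The lemma numbers in the middle column refer to Gao and Zhou (2016).

| Step | Original proof | Present proof |
|---|---|---|
| Low frequencies | Comparison inequality, small ball bound for an oracle Gaussian process, and mass of the scales (Lemmas 5.1–5.3) | Mass of the scales and a product of univariate integrals |
| High frequencies | One estimate for the prior mass (Lemma 5.4) and a chi-square moment generating function bound for the sieve | One union bound for both |
| Global test | Metric entropy (Lemma 5.5) | One grid and one factorized sum |
| Conclusion | Denominator lemma of Ghosal and van der Vaart (2007) (Lemma 5.6) | Chebyshev's inequality and Bayes' rule |

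The cube also shows why no logarithm appears. Let $J\asymp m$. Hitting an interval of width $J^{-\alpha-1/2}$ with a coordinate of scale $j^{-\alpha-1/2}$ costs about $(\alpha+1/2)\log(J/j)$ in log probability, and $\sum_{j\le J}\log(J/j)\le J$. With coordinates of unit scale, the total cost would be of order $J\log J$.

### 4.2. The constant in the sieve bound

The factor $1/e$ in (4) arises because $N$ may cut through a block, and it cannot be improved. Let $A_k$ be uniform on $[0,e^{-k}]$ with probability $\exp(-e^k)$, and uniform on $[0,e^{-k^2}]$ otherwise. These densities lie in $\mathcal G$ with $c_1=c_2=c_3=1$.

Take $\theta_0=0$, $\tau\in(2,e)$ and $N=\lambda m$ for any fixed $\lambda>0$. Along a subsequence of $n$ we have $N\sim\tau e^k$ with $k\to\infty$. The event $A_k\ge e^{-k}/2$ has probability at least $\frac12\exp(-e^k)$. About $(e-\tau)e^k$ coordinates of $B_k$ lie beyond $N$. Given this event, their squares sum to more than $(e-\tau)/4$ with probability tending to one. Along the subsequence, therefore,
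$$
\bar\Pi\big(\mathcal F_n(N)^c\big)\ge\exp\big(-(1+o(1))N/\tau\big).
$$
Letting $\tau\uparrow e$ shows that (4) is sharp. For $Q=1/2$ and $c_3=1$, the originally printed range of $\beta$ allows $N=2(C+4)m$ and would give the bound $2e^{-N/2}$. This fails for every choice of $C$. The correction has no effect on the contraction theorem.

## 5. Proofs of main results

### 5.1. Proof of Theorem 2.1

Put $a=\alpha+1/2$. For $K\ge1$ and $J=l_K$, define
$$
T_K=\Big\{\sum_{j\ge J}j^{2\alpha}\theta_j^2\le1\Big\},\qquad
H_K=\big\{|\theta_j-\theta_{0j}|\le J^{-a}\text{ for all }j<J\big\}.
$$
These events involve disjoint sets of blocks, so they are independent under $\bar\Pi$. The next two lemmas are proved in Section 5.3.

**Lemma 5.1.** *For all large $K$, $\bar\Pi(T_K^c)\le2\exp(-c_3e^K)$. In particular, $\bar\Pi(\ell^2)=1$.*

**Lemma 5.2.** *There is $C_0>0$ such that $\bar\Pi(H_K)\ge\exp(-C_0l_K)$ for all $K\ge1$ and $\theta_0\in E_\alpha(Q)$.*

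On $T_K$, the triangle inequality gives, for $x\ge l_K$ and $0\le s\le\alpha$,
$$
\sum_{j\ge x}j^{2s}(\theta_j-\theta_{0j})^2\le(Q+1)^2x^{2(s-\alpha)}. \tag{9}
$$

*Proof of (3).* Let $K$ be the smallest index with $J=l_K\ge\rho m$. Then $J\le2e\,l_{K-1}<6\rho m$. On $H_K$, the coordinates $j<J$ contribute at most $J\cdot J^{2s}J^{-2a}=J^{2(s-\alpha)}$ to $\|\theta-\theta_0\|_s^2$. Together with (9), this shows that on $H_K\cap T_K$,
$$
\|\theta-\theta_0\|_s\le(Q+2)J^{s-\alpha}\le(\rho m)^s\varepsilon_n\qquad(0\le s\le\alpha).
$$
By independence and the two lemmas, $\bar\Pi(W_n)\ge\frac12e^{-6\rho C_0m}$ for large $n$. So (3) holds with $C=\max\{6\rho C_0+1,\ c_3\rho\}$. ∎

*Proof of (4) and (5).* Choose $K$ with $l_K\le N<l_{K+1}$, so that $e^K>N/e$. Since $N\ge\rho m$, inequality (9) with $x=N$ and $s=0$ gives $T_K\subset\mathcal F_n(N)$. Lemma 5.1 now yields (4). Under the condition on $\beta$ we have $N\ge e(C+4)m/c_3\ge\rho m$, and (5) follows from (4). ∎

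### 5.2. Proof of Theorem 2.2

Let $U=\{f\in D:d(f,f_0)>M\varepsilon_n\}$ and $S=\sum_{i\in\mathbb Z}\exp(-Li^2/(2b^2))\in[1,\infty)$. The following lemma is also proved in Section 5.3.

**Lemma 5.3.** *Let $\lambda\ge1$, $N=\lambda m$ and $M\ge2b\sqrt{\lambda+1}/\xi$. There is a test $\phi$ such that*
$$
P_0\phi\le S^Ne^{-LM^2m/2},\qquad
\sup_{f\in U\cap\mathcal F_n(N)\cap\operatorname{supp}\Pi}P_f(1-\phi)\le e^{-LM^2m}.
$$

*Proof of Theorem 2.2.* Set $\lambda=\max\{\rho,\ e(C+b+2)/c_3\}$ and $N=\lambda m$. Choose $M$ as in Lemma 5.3, and so large that
$$
LM^2\ge\max\{C+b+2,\ 2+2\lambda\log S\}.
$$
Then $P_0\phi\le e^{-m}$. It remains to bound $P_0h$, where $h=(1-\phi)\Pi(U\mid X^n)\in[0,1]$.

Let $f\in D$ satisfy $\|f-f_0\|\le\varepsilon_n$. By (6), the mean and variance of $\log(p_0/p_f)$ under $P_0$ are at most $bm$. Chebyshev's inequality gives $P_0(p_0>e^{(b+1)m}p_f)\le b/m$, and hence
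$$
P_0h\le b/m+e^{(b+1)m}P_fh.
$$
Averaging over these $f$ with respect to $\Pi$ and using (8), we get
$$
P_0h\le b/m+e^{(C+b+1)m}\int P_fh\,d\Pi(f). \tag{10}
$$
The integral is an expectation under the joint Bayesian law of $(f,X^n)$. Under that law, $\Pi(U\mid X^n)$ is the conditional probability of $U$. Therefore
$$
\int P_fh\,d\Pi(f)=\int_UP_f(1-\phi)\,d\Pi(f)
\le e^{-LM^2m}+\frac{\bar\Pi(\mathcal F_n(N)^c)}{\bar\Pi(D)}.
$$
By (4) and the choices of $\lambda$ and $M$, this is at most $(1+2/\bar\Pi(D))e^{-(C+b+2)m}$. Substituting into (10) and using $P_0\Pi(U\mid X^n)\le P_0\phi+P_0h$ completes the proof. ∎

### 5.3. Proofs of the auxiliary lemmas

We use that $e^{k-1}\le j\le e^{k+1}$ for $j\in B_k$.

*Proof of Lemma 5.1.* Suppose that $A_k\le e^{-k^2}$ for all $k\ge K$ and $|Z_j|\le j$ for all $j\ge l_K$. Then, for large $K$,
$$
\sum_{j\ge l_K}j^{2\alpha}\theta_j^2\le\sum_{k\ge K}e^{(2\alpha+3)(k+1)-k^2}\le1.
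$$
By (2) and the normal tail bound, the supposition fails with probability at most
$$
\sum_{k\ge K}\exp(-c_3e^k)+\sum_{j\ge l_K}2e^{-j^2/2}=(1+o(1))\exp(-c_3e^K).\qquad∎
$$

*Proof of Lemma 5.2.* Since $2a>1$, the interval $I_k=[e^{-2ak},2e^{-2ak}]$ lies in $[e^{-k^2},e^{-k}]$ for all large $k$. For those $k$, (1) gives $\mathbb P(A_k\in I_k)\ge\exp(-2ak-c_1e^k)$. For the finitely many other $k$, let $I_k$ be any compact interval in $(0,\infty)$ with $\mathbb P(A_k\in I_k)>0$. There are then constants $c,R\ge1$ such that, for every $k$,
$$
\mathbb P(A_k\in I_k)\ge\exp(-ce^k),\qquad R^{-1}\le j^{2a}t\le R\quad(j\in B_k,\ t\in I_k).
$$
Let $J=l_K$. The event that $A_k\in I_k$ for all $k<K$ has probability at least $\exp(-ce^K)\ge e^{-2cJ}$.

Fix scales in this event. The coordinates $\theta_j$, $j<J$, are then independent centered normals. If $t$ is the variance of $\theta_j$ and $|x-\theta_{0j}|\le J^{-a}$, then
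$$
\frac{x^2}{2t}\le Rj^{2a}\big(\theta_{0j}^2+J^{-2a}\big)\le RJj^{2\alpha}\theta_{0j}^2+R.
$$
Integrating the normal density over these $x$ gives
$$
\mathbb P\big(|\theta_j-\theta_{0j}|\le J^{-a}\,\big|\,(A_k)\big)\ge\kappa\,(j/J)^a\exp\big(-RJj^{2\alpha}\theta_{0j}^2\big),
$$
where $\kappa=2e^{-R}/\sqrt{2\pi R}<1$. Multiply over $j<J$, using $\prod_{j<J}(j/J)=J!/J^J\ge e^{-J}$ and $\|\theta_0\|_\alpha\le Q$. We obtain
$$
\bar\Pi(H_K)\ge\exp\big(-(2c+\log(1/\kappa)+a+RQ^2)J\big).\qquad∎
$$

*Proof of Lemma 5.3.* Give each $f\in U\cap\mathcal F_n(N)\cap\operatorname{supp}\Pi$ a label $z\in\mathbb Z^{\lfloor N\rfloor}$, by rounding the numbers $\sqrt n(\theta_j-\theta_{0j})$, $j\le N$, toward zero. For each label that occurs, choose a point $f_z$ with that label and a test $\phi_z$ for $f_z$ as in (7). Let $\phi=\sup_z\phi_z$, with $\phi=0$ if no label occurs.

Suppose that $f$ has label $z$. Each of its first $\lfloor N\rfloor$ coordinates is within $2/\sqrt n$ of the corresponding coordinate of $f_z$. Both points lie in $\mathcal F_n(N)$, so
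$$
\|f-f_z\|^2\le4N/n+4\varepsilon_n^2=4(\lambda+1)\varepsilon_n^2.
$$
Thus $d(f,f_z)\le\xi M\varepsilon_n\le\xi\,d(f_0,f_z)$, and (7) gives $P_f(1-\phi)\le P_f(1-\phi_z)\le e^{-LM^2m}$.

For the other error, $n\,d^2(f_0,f_z)$ is at least $M^2m$ because $f_z\in U$. It is also at least $\|z\|^2/b^2$, by (6) and the direction of the rounding. Bounding it below by the average of these two quantities, we conclude that
$$
P_0\phi\le\sum_zP_0\phi_z\le e^{-LM^2m/2}\sum_{z\in\mathbb Z^{\lfloor N\rfloor}}e^{-L\|z\|^2/(2b^2)}=e^{-LM^2m/2}S^{\lfloor N\rfloor}.\qquad∎
$$
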